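\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\MoM}{\mathrm{MoM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pdflp}{\texorpdfstring{$\ell_p$}{lp}}

\title{The Exponent of Average-Distortion Sketching for $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An average-distortion sketch for a distribution $\mu$ must not over-estimate any distance, and must recover a $1/c$ fraction of the mean distance between independent samples of $\mu$. Bao, Baweja, Menand, Waingarten, White and Zhang gave such sketches for $([\Delta]^d,\ell_p)$ with $2^{O(p/c)}\log^2(d\Delta)$ bits when $c$ exceeds a large constant. We determine the tradeoff, including the base of the exponential, for all $p\ge2$ and all $c>1$.
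\begin{itemize}
\item We give a sketch with $\bigl(\frac{c}{c-1}\bigr)^p\cdot\mathrm{poly}\bigl(p,\frac1{c-1}\bigr)+O(\log\log(d\Delta))$ bits.
\item We prove a lower bound that matches up to the polynomial factor, with no restriction on how the sketch operates. It assumes only that an estimate earns no credit beyond the true distance. Without some such convention the problem is trivial.
\item If the estimate must be a $c$-approximation for most pairs, and not only on average, the optimal base is $\max\{c,2\}/(c-1)$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A sketch for a metric space assigns short random labels to points so that the distance between two points can be estimated from their labels. For $\ell_p^d$ with $p>2$, a constant-factor estimate for all pairs costs $\tilde\Theta(d^{1-2/p})$ bits~\cite{BJKS04,IW05}. Bao et al.~\cite{BBM24} showed that the polynomial dependence on $d$ disappears if the sketch is built for a given distribution $\mu$ and has to be accurate only on average over two independent samples. Their sketch has distortion $c$ and size $2^{O(p/c)}\log^2(d\Delta)$, for $c$ above a universal constant. They proved a lower bound only for sketches that output a specific kind of certificate, which leaves the basic question open.
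\begin{quote}
How many bits are needed to sketch $\ell_p$ with average distortion $c$?
\end{quote}
We answer this up to polynomial factors for every $c>1$. Throughout, $p\in[2,\infty)$, all hidden constants are universal, $d\Delta\ge4$, and
\[
\theta=\frac{c}{c-1},\qquad \kappa=2+\frac{p}{c-1}.
\]
Note that $\kappa\le p\theta$ and $p\ln\theta\le\kappa$.

\subsection{Related Work}

\paragraph{Average Distortion and Nearest Neighbors.}
Average-distortion embeddings originate in~\cite{R03}. For $\ell_p$ into $\ell_1$ the optimal distortion is $\Theta(p)$~\cite{M97,KNT21}, which corresponds to the endpoint $c=\Theta(p)$ of our tradeoff. Since~\cite{BBM24}, nearest neighbor search in $\ell_p$ has been improved in several regimes~\cite{AN25,KPS25,KP26}. Those results concern data structures. We know of no later improvement to the sketch size in~\cite{BBM24}, and of no lower bound for general sketches in this model.

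\paragraph{Ideas We Borrow.}
From~\cite{BBM24} we take the model, the hashing of coordinates, and the idea of proving two points far apart by a coordinate that is on one point's list and missing from the other's. Like them, we pass to $\ell_\infty$ by exponential scaling (see~\cite{A17}). Random landmarks are the beacons of Kleinberg, Slivkins and Wexler~\cite{KSW09}. Coordinates that attain $\ell_\infty$ distances to reference points also appear in~\cite{WZ26}. Our lower bound combines a distance-to-a-set embedding, in the spirit of Matou\v{s}ek~\cite{M97}, with a counting argument over graphs. Counting arguments for distance sketches of graphs appear in~\cite{EHK22}.

\subsection{Average-Distortion Sketching}

An $s$-bit \emph{sketch} on $[\Delta]^d$ is a random pair $(\sk,\Alg)$, with $\sk\colon[\Delta]^d\to\{0,1\}^s$ and $\Alg\colon\{0,1\}^s\times\{0,1\}^s\to\R_{\ge0}$. Its law may depend on $\mu$. We abbreviate $\Alg(\sk(x),\sk(y))$ to $\Alg(x,y)$.

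\begin{definition}[Faithful Sketches]\label{def:faithful}
A sketch is a \emph{faithful average-distortion sketch} for $\mu$ with distortion $c$ if it has the following two properties.
\begin{itemize}
\item \textbf{Non-Expansion}: $\E[\Alg(x,y)]\le\|x-y\|_p$ for all $x,y\in[\Delta]^d$.
\item \textbf{Bounded Contraction}: for independent $x,y\sim\mu$,
\[
\E\bigl[\min\{\Alg(x,y),\|x-y\|_p\}\bigr]\ge\tfrac1c\E\|x-y\|_p .
\]
\end{itemize}
\end{definition}

\paragraph{Why the Minimum Is There.}
Deleting the minimum gives the definition in~\cite{BBM24}, so a faithful sketch is also a sketch in their sense. Read literally, their definition can be met with two bits and $c=1$. Choose $\{a,b\}$ uniformly among the $P$ pairs of distinct points, record whether the input is $a$, $b$ or neither, and output $P\|a-b\|_p$ if the two inputs are $a$ and $b$, and $0$ otherwise. The minimum removes this loophole. The actual sketch of~\cite{BBM24} does not use the loophole: its output is $O(d\Delta)$, so once its failure probability is made polynomially small it is faithful, up to a constant factor in $c$.

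\medskip
We also consider the stronger model that~\cite{BBM24} proposes for future work.

\begin{definition}[Strong Sketches]
A sketch is a \emph{strong sketch} for $\mu$ with distortion $c$ and error $\beta$ if $\Pr[\Alg(x,y)>\|x-y\|_p]\le\beta$ for all $x,y$, and $\Pr[\Alg(x,y)<\|x-y\|_p/c]\le\beta$ for independent $x,y\sim\mu$.
\end{definition}

\subsection{Our Contributions}

\paragraph{Average-Distortion Sketch.}

\begin{theorem}[Upper Bound]\label{thm:ub}
For every $p\ge2$, $c>1$ and $\delta\in(0,1/2]$, every distribution $\mu$ on $([\Delta]^d,\ell_p)$ has a faithful average-distortion sketch with distortion $c$ and size
\[
\Bigl(\frac{c}{c-1}\Bigr)^p\cdot\kappa^{O(1)}\cdot\log p\cdot\log(1/\delta)+O(\log\log(d\Delta)).
\]
Moreover, $\Pr[\Alg(x,y)>\|x-y\|_p]\le\delta$ for all $x,y$. The sketch depends on $\mu$ only through $O(\kappa)$ independent samples.
\end{theorem}

For $c\ge2$ and constant $\delta$, the size is $2^{O(p/c)}\log p+O(\log\log(d\Delta))$. Thus Theorem~\ref{thm:ub} improves the main theorem of~\cite{BBM24} in three ways. It covers all $c>1$, it replaces the factor $\log^2(d\Delta)$ by a factor $\log p$ and an additive doubly logarithmic term, and it has the optimal base.

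\paragraph{Optimality of Theorem~\ref{thm:ub}.}

\begin{theorem}[Lower Bound]\label{thm:lb}
For every $p\ge2$ and $c>1$ there are $d,\Delta$ with $\log(d\Delta)=O(p^3\log(2\theta))$, a distribution $\mu$ on $([\Delta]^d,\ell_p)$, and a scale $\ell>0$ such that:
\begin{enumerate}
\item[(a)] Every faithful sketch for $\mu$ with distortion $c$ has $\Omega(\theta^p/(p\kappa)^2)$ bits.
\item[(b)] A sketch has $\Omega(\theta^p)$ bits if it reports ``far'' with probability at most $1/32$ on each pair within distance $\ell$, and with probability at least $\frac14\Pr[\|x-y\|_p\ge c\ell]$ on independent $x,y\sim\mu$.
\end{enumerate}
In addition, for every $\Delta$, some distribution on $[\Delta]$ requires $\frac12\log\log\Delta-O(\log(2c))$ bits from every faithful sketch with distortion $c$.
\end{theorem}

So, apart from the doubly logarithmic term, the optimal size is $\theta^{\,p\pm O(1)}p^{\pm O(1)}$. For fixed $c$ this is $(\frac c{c-1})^p$ up to powers of $p$. For fixed $p$ and $c=1+\xi$ it is $\xi^{-p\pm O(1)}$. The instance has small $\log(d\Delta)$, so allowing polylogarithmic factors in $d\Delta$ does not change the base. Part (b) is the $2^{\Omega(p/c)}$ bound for the single-scale problem that was suggested in~\cite{BBM24}.

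\paragraph{Strong Sketches.}
The strong model has the same base when $c\ge2$, and a strictly larger one when $c<2$.

\begin{theorem}[Strong Sketches]\label{thm:strong}
Let $p\ge2$, $c>1$, $\beta\in(0,1/100]$, and $\theta_*=\max\{c,2\}/(c-1)$. Every $\mu$ on $([\Delta]^d,\ell_p)$ has a strong sketch with distortion $c$, error $\beta$, and size
\[
\theta_*^p\cdot(\kappa/\beta)^{O(1)}\log p+O(\log\log(d\Delta)).
\]
Some $\mu$ with $\log(d\Delta)=O(p^3\log(2\theta_*))$ requires $\Omega(\theta_*^p/p)$ bits.
\end{theorem}

\paragraph{Open Problems.}
We do not determine the polynomial factors. In particular, Theorem~\ref{thm:lb}(a) says nothing when $\theta^p\le(p\kappa)^2$. We also make no claim about nearest neighbor search, and it would be interesting to know whether landmarks help there.

\subsection{Technical Overview}

\textbf{One inequality.} After exponential scaling, distances become $\ell_\infty$ distances $\rho$, and a difference vector has about $\eps^{-p}$ \emph{heavy} coordinates, meaning those within a factor $\eps$ of the largest. We draw landmarks $z$ from $\mu$, and each point $x$ lists the heavy coordinates of every $x-z$. If the largest coordinate of $x-z$ is not on the list of $y$, the decoder knows that
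\[
\rho(x,y)\ge\rho(x,z)-\eps\rho(y,z).
\]
The three distances have the same mean. This suggests distortion $1/(1-\eps)$ at cost $\eps^{-p}$, which is the claimed tradeoff.

\textbf{Making the average work.} The inequality is available only for some triples, and those may be a biased sample. We therefore treat the inputs and the landmarks as one exchangeable family, in which every pair uses all other points as its landmarks. Each pair is then either measured exactly or can be oriented $a\to b$, in which case the inequality holds with $x=a$, $z=b$, and every third point as $y$. We show that each point has at most one out-neighbor on which the estimate is off by more than a factor $\max\{1/(1-\eps),1+2\eps\}$. This handles strong sketches, and average distortion $c\ge2$. For $c<2$, many pairs can fall short of the target. However, two such pairs with a common endpoint force a surplus on the third side of their triangle. A weighted form of the inductive proof of Mantel's theorem shows that the surpluses pay for the deficits.

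\textbf{The lower bound.} In a random regular graph of degree about $\eps^{-p}$, labels much shorter than the degree cannot distinguish an edge from an independent pair. We map a vertex $v$ to roughly the vector $(\eps^{\dist(v,w)})_w$. Every sphere around $v$ then carries about the same $\ell_p$ mass, and edges are shorter than typical pairs by the factor $1-\eps$.

\section{Average-Distortion Sketching for \pdflp}

We first define an idealized estimate in $\ell_\infty$ and state the main lemma about it. We then implement it with few bits. The main lemma is proved in Section~\ref{sec:main}.

Fix $\eps\in(0,1)$ and write $\rho(x,y)=\|x-y\|_\infty$. For $v\neq0$, let
\[
H_\eps(v)=\{i:|v_i|\ge\eps\|v\|_\infty\},
\]
and let $i(v)$ be the first index at which $|v_i|$ is largest. Put $H_\eps(0)=\emptyset$. In all cases, $i\notin H_\eps(v)$ implies $|v_i|\le\eps\|v\|_\infty$. Given a list $Z$ of \emph{landmarks}, the \emph{list of $x$} is
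\[
S_\eps(x)=\bigcup_{z\in Z}H_\eps(x-z)\ \cup\bigcup_{z,z'\in Z}H_\eps(z-z').
\]

\begin{definition}[Idealized Estimate]\label{def:lambda}
Let $\lambda_Z(x,y)$ be the maximum of $0$ and the following \emph{certificates}:
\begin{enumerate}
\item[(A)] $|x_i-y_i|$, for each $i\in S_\eps(x)\cap S_\eps(y)$;
\item[(B)] $\rho(x,z)-\eps\rho(y,z)$, for each $z\in Z$ with $z\ne x$ and $i(x-z)\notin S_\eps(y)$; and the same with $x$ and $y$ exchanged.
\end{enumerate}
\end{definition}

A certificate of type (B) is at most $|x_i-y_i|$ for $i=i(x-z)$. Hence $\lambda_Z(x,y)\le\rho(x,y)$ always. Define
\[
c_\eps=\max\Bigl\{\frac1{1-\eps},\,1+2\eps\Bigr\},\qquad\omega=\min\{1,\,2(1-\eps)\}.
\]
The first term in $c_\eps$ attains the maximum exactly when $\eps\ge1/2$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $x,y,z_1,\dots,z_n$, with $n\ge1$, be independent samples from a finitely supported distribution on $\R^d$, and let $Z=(z_1,\dots,z_n)$. Then
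\begin{enumerate}
\item[(a)] $\Pr[c_\eps\lambda_Z(x,y)<\rho(x,y)]\le\frac2{n+1}$;
\item[(b)] $\E[\min\{\lambda_Z(x,y),\omega\rho(x,y)\}]\ge\bigl(1-\frac{28}{n+1}\bigr)(1-\eps)\E[\rho(x,y)]$.
\end{enumerate}
\end{lemma}

To pass from $\ell_p$ to $\ell_\infty$, draw independent $u_1,\dots,u_d\sim\mathrm{Exp}(1)$ and put $\hat v_i=v_i/u_i^{1/p}$. Let $g_p=\Gamma(1-1/p)\ge1$.

\begin{lemma}\label{lem:exp}
For $v\ne0$, the variable $(\|v\|_p/\|\hat v\|_\infty)^p$ has law $\mathrm{Exp}(1)$. Moreover,
\[
\E\|\hat v\|_\infty=g_p\|v\|_p,\qquad \E\|\hat v\|_\infty^{3/2}\le4\|v\|_p^{3/2},\qquad \E|H_\eps(\hat v)|\le\eps^{-p}.
\]
\end{lemma}
\begin{proof}
Normalize $\|v\|_p=1$. For $v_i\ne0$, the variables $e_i=u_i/|v_i|^p$ are independent exponentials whose rates sum to $1$. Their minimum $e_*=\|\hat v\|_\infty^{-p}$ is therefore $\mathrm{Exp}(1)$. The moments follow, since $\Gamma(1-\frac3{2p})\le\Gamma(\frac14)<4$. Next, $i\in H_\eps(\hat v)$ if and only if $e_i\le\eps^{-p}e_*$. Given $e_*$ and the index attaining it, each other $e_i-e_*$ is exponential with rate $|v_i|^p$. So the conditional mean of $|H_\eps(\hat v)|$ is at most $1+(\eps^{-p}-1)e_*$.
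\end{proof}

In particular, H\"older's inequality gives, for every event $B$,
\begin{equation}\label{eq:holder}
\E\bigl[\|\hat v\|_\infty\one_B\bigr]\le3\|v\|_p\Pr[B]^{1/3}.
\end{equation}

The basic sketch has an accuracy parameter $\eta\le1/100$. We set
\[
n=\lceil1/\eta\rceil,\quad \eps'=\eps(1-1/p),\quad \gamma=\eta^4(1-\eps)^2,\quad K=\lceil n^2\eps^{-p}\eta^{-3}\rceil,\quad U=\lceil K^2p^2\eps^{-2}\eta^{-3}\rceil .
\]
It stores the slightly longer list $S_{\eps'}$, which protects very close pairs from hash collisions.

\begin{framed}
\noindent\textbf{Basic Sketch.} We are given landmarks $Z=(z_1,\dots,z_n)$ in $[\Delta]^d$. The public randomness consists of $u_1,\dots,u_d$ and a uniformly random $h\colon[d]\to[U]$. Write $S(x)=S_\eps(\hat x)$ and $S'(x)=S_{\eps'}(\hat x)\supseteq S(x)$, both with respect to the scaled landmarks $\hat Z$.

\medskip\noindent\textbf{Sketching Map.} On input $x$:
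\begin{enumerate}
\item \emph{Header.} Store the index of a landmark $z^*$ nearest to $x$ in $\ell_p$, and the number $r^*$ obtained by rounding $\|x-z^*\|_p$ up to a power of two ($r^*=0$ if $x=z^*$). These determine the scales $r_z=r^*+\|z^*-z\|_p$ for $z\in Z$.
\item Abort if $|S'(x)|>K$, or if $\rho(\hat x,\hat z)\notin[\gamma r_z,r_z/\gamma]$ for some $z\in Z$.
\item For each $z\in Z$, store $\bar\rho_z(x)$, which is $\rho(\hat x,\hat z)$ rounded up to a multiple of $\gamma^2r_z$.
\item For each $i\in S'(x)$, store an \emph{entry}. It consists of $h(i)$, a mark if $i\in S(x)$, and, for each $z\in Z$, the number $\hat x_i-\hat z_i$ rounded to a nearest multiple $x_i^z$ of $\gamma^2r_z$.
\end{enumerate}
\noindent\textbf{Output Algorithm.} If either input aborted, output $A=0$. Otherwise put $t_z=\bar\rho_z(x)+\bar\rho_z(y)$.
\begin{enumerate}
\item For each marked entry $i$ of $x$ and each $z\in Z$, form the \emph{candidate}
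\[
\begin{cases}
\min_j|x^z_i-y^z_j|-\gamma t_z&\text{over the entries $j$ of $y$ with $h(j)=h(i)$, if there are any,}\\
|x^z_i|-\eps\bar\rho_z(y)-\gamma t_z&\text{otherwise.}
\end{cases}
\]
Do the same with $x$ and $y$ exchanged.
\item Output $A=\min\bigl\{\max\{0,\text{all candidates}\},\ \min_zt_z\bigr\}$.
\end{enumerate}
\end{framed}

The header does not depend on $u$ or $h$, and has $O(\log n+\log\log(d\Delta))$ bits. Every other stored number is an integer multiple of its unit $\gamma^2r_z$, with the integer of size $O(\gamma^{-3})$. (If $r_z=0$, then $x=z$ and the number is $0$.) So the rest of the sketch has size
\begin{equation}\label{eq:size}
O\bigl(K(\log U+n\log(1/\gamma))\bigr)=\eps^{-p}\,\eta^{-O(1)}\Bigl(p\log\frac1\eps+\log\frac p{1-\eps}\Bigr).
\end{equation}
For the analysis, we abbreviate
\[
D=\|x-y\|_p,\qquad\rho=\rho(\hat x,\hat y),\qquad\lambda=\lambda_{\hat Z}(\hat x,\hat y),\qquad\sigma=\min_{z\in Z}\bigl(\rho(\hat x,\hat z)+\rho(\hat y,\hat z)\bigr)\ge\rho .
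\]

\begin{lemma}\label{lem:basic}
Fix $x,y$ and $Z$. Over the choice of $u$ and $h$:
\begin{enumerate}
\item[(a)] there is a random variable $W\ge A$ with $\E W\le(1+\eta)g_pD$ and $\E W^{3/2}\le8D^{3/2}$;
\item[(b)] there is an event $G$ of probability $1-O(\eta^3)$ on which $A\ge\lambda-\eta^3(1-\eps)\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x$ does not abort, each of its rounding errors relative to $z$ is at most $\gamma\rho(\hat x,\hat z)$. Let $F$ be the event that neither input aborts and $h(i)=h(j)$ for some distinct $i\in S'(x)$ and $j\in S'(y)$. Then $\Pr[F\mid u]\le K^2/U\le\eta^3\eps^2/p^2$.

(a) Assume there is no abort, and consider a marked entry $i$ of $x$; the entries of $y$ are symmetric. If $i\in S'(y)$, the minimum includes $j=i$, so the candidate is at most $|\hat x_i-\hat y_i|$. If $i\notin S'(y)$ and no hash matches, then $|\hat y_i-\hat z_i|\le\eps\bar\rho_z(y)$, and again the candidate is at most $|\hat x_i-\hat y_i|$. Thus $A>\rho$ is possible only if $F$ holds and, say, some $i$ lies in $S(x)\setminus S'(y)$. In that case $i\in H_\eps(\hat x-\hat z)\setminus H_{\eps'}(\hat y-\hat z)$ for some $z\in Z$, so
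\[
\eps\rho(\hat x,\hat z)\le\rho+\eps'\bigl(\rho(\hat x,\hat z)+\rho\bigr).
\]
This gives $\rho(\hat x,\hat z)\le2p\rho/\eps$, and hence $A\le\min_zt_z\le2\sigma\le10p\rho/\eps$. Take $W=\rho\,(1+(10p/\eps)\one_F)$. Both moment bounds follow from Lemma~\ref{lem:exp} and the bound on $\Pr[F\mid u]$.

(b) Let $G$ be the event that neither input aborts and $F$ fails. By Lemma~\ref{lem:exp} and $(1-1/p)^{-p}\le4$, we have $\E|S'(x)|\le4n^2\eps^{-p}$. So $|S'(x)|>K$ has probability at most $4\eta^3$. Since $z^*$ is a nearest landmark, $\|x-z\|_p\le r_z\le4\|x-z\|_p$. By Lemma~\ref{lem:exp}, each $z$ then causes an abort with probability at most $\gamma^p+\exp(-(4\gamma)^{-p})\le5\gamma$. Hence $\Pr[G]=1-O(\eta^3)$.

Assume $G$. The cap $\min_zt_z\ge\sigma\ge\lambda$ does no harm, so it suffices to find a candidate close to each certificate. For $i\in S(x)\cap S'(y)$, the only matching entry is $i$ itself. The landmark attaining $\sigma$ then gives a candidate of at least $|\hat x_i-\hat y_i|-3\gamma\sigma$. This covers type (A), and type (B) when $i=i(\hat x-\hat z)$ lies in $S'(y)$. For a remaining certificate of type (B), no hash matches, and the candidate for $(i,z)$ is at least the certificate minus $3\gamma(\rho(\hat x,\hat z)+\rho(\hat y,\hat z))$. The certificate is at most $\rho$, and $\rho(\hat y,\hat z)\le\rho(\hat x,\hat z)+\rho$. Therefore $\rho(\hat x,\hat z)\le\frac{1+\eps}{1-\eps}\rho$, and the loss is at most $12\gamma\rho/(1-\eps)\le\eta^3(1-\eps)\sigma$.
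\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:main}

Let $N=n+2$ and fix arbitrary $v_1,\dots,v_N\in\R^d$, with repetitions allowed. For distinct indices $a,b$, put $\rho_{ab}=\rho(v_a,v_b)$. Put $\lambda_{ab}=\lambda_Z(v_a,v_b)$, where $Z$ consists of the other $N-2$ points. Write
\[
\Sigma=\sum_{\{a,b\}}\rho_{ab},\qquad \rho_a=\frac1{N-1}\sum_{z\ne a}\rho_{az},\qquad\text{so that}\qquad\sum_a\rho_a=\frac{2\Sigma}{N-1}.
\]
Call $\{a,b\}$ \emph{bad} if $c_\eps\lambda_{ab}<\rho_{ab}$. The estimate $\lambda_Z$ is symmetric and ignores the order of $Z$. By exchangeability, it is therefore enough to prove that there are at most $N$ bad pairs and that
\begin{equation}\label{eq:goal}
\sum_{\{a,b\}}\min\{\lambda_{ab},\omega\rho_{ab}\}\ge\Bigl(1-\frac{28}{N-1}\Bigr)(1-\eps)\Sigma .
\end{equation}

Write $a\to b$ if $v_a\ne v_b$ and $i(v_a-v_b)\notin H_\eps(v_z-v_b)$ for every $z\notin\{a,b\}$. Call $\{a,b\}$ \emph{exact} if neither $a\to b$ nor $b\to a$.

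\begin{claim}\label{cl:rules}
For distinct $a,b,z$:
\begin{enumerate}
\item[(i)] if $a\to b$, then $\rho_{ab}\le\lambda_{az}+\eps\rho_{bz}$;
\item[(ii)] if $\{a,b\}$ is exact, then $\lambda_{ab}=\rho_{ab}\le\lambda_{az}+\lambda_{bz}$;
\item[(iii)] $\lambda_{ab}\ge|\rho_{az}-\rho_{bz}|$.
\end{enumerate}
\end{claim}
\begin{proof}
(i) Let $i=i(v_a-v_b)$, so that $|v_{z,i}-v_{b,i}|\le\eps\rho_{bz}$. For the pair $\{a,z\}$, the point $v_b$ is a landmark, and so $i$ is on the list of $v_a$. If $i$ is on the list of $v_z$, then (A) gives at least $\rho_{ab}-\eps\rho_{bz}$. Otherwise (B) gives exactly this value.

(ii) We may assume $v_a\ne v_b$. Let $i=i(v_a-v_b)$. There are $a',b'\notin\{a,b\}$ with $i\in H_\eps(v_{a'}-v_a)$ and $i\in H_\eps(v_{b'}-v_b)$. Thus (A) gives $\lambda_{ab}=\rho_{ab}$. Now consider the pair $\{a,z\}$, for which $v_b$ is a landmark. Again $i$ is on the list of $v_a$. It is also on the list of $v_z$, since either $b'=z$ or $v_{b'}$ is a landmark. Hence $\lambda_{az}\ge|v_{a,i}-v_{z,i}|$. Symmetrically, $\lambda_{bz}\ge|v_{b,i}-v_{z,i}|$. Add the two inequalities.

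(iii) Say $\rho_{az}>\rho_{bz}$. The coordinate $i(v_a-v_z)$ gives a certificate of type (A) or (B) for $\{a,b\}$, and either one is at least $\rho_{az}-\rho_{bz}$.
\end{proof}

In particular, a bad pair is not exact, so it can be written as $a\to b$.

\begin{claim}\label{cl:bad}
For each $a$, at most one $b$ has $a\to b$ with $\{a,b\}$ bad. Such a pair satisfies $\rho_{ab}\le4\rho_a$.
\end{claim}
\begin{proof}
Suppose there are two such indices $b,b'$, and let $L=\max\{\rho_{ab},\rho_{ab'}\}$. Both $\lambda_{ab}$ and $\lambda_{ab'}$ are below $L/c_\eps$, so (i) gives $L<L/c_\eps+\eps\rho_{bb'}$. If $\{b,b'\}$ is exact, (ii) gives $\rho_{bb'}\le2L/c_\eps$, and then $L<(1+2\eps)L/c_\eps\le L$. Otherwise, (i) with third point $a$ gives $\rho_{bb'}\le L/c_\eps+\eps L$, and then
\[
L<\Bigl(\frac{1+\eps}{c_\eps}+\eps^2\Bigr)L\le L .
\]
Both cases are contradictory.

For the second statement, let $z\notin\{a,b\}$. If $\eps\ge1/2$, then $c_\eps\ge2$, and (iii) gives
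\[
\rho_{ab}\le\rho_{az}+\rho_{bz}\le2\rho_{az}+\lambda_{ab}\le2\rho_{az}+\rho_{ab}/2 .
\]
So $\rho_{ab}\le4\rho_{az}$, which also holds for $z=b$, and we average over $z\neq a$. If $\eps<1/2$, then (i) gives $\rho_{ab}\le\rho_{az}+\eps(\rho_{az}+\rho_{ab})$. Averaging in the same way shows, for every pair, bad or not, that
\begin{equation}\label{eq:local}
a\to b\ \text{ and }\ \eps<1/2\quad\Longrightarrow\quad\rho_{ab}\le3\rho_a.\qedhere
\end{equation}
\end{proof}

Hence there are at most $N$ bad pairs, which proves part (a) of the lemma. Their distances sum to at most $8\Sigma/(N-1)$. If $\eps\ge1/2$, every other pair has $\min\{\lambda_{ab},\omega\rho_{ab}\}\ge(1-\eps)\rho_{ab}$, and \eqref{eq:goal} follows.

\medskip
From now on, assume $\eps<1/2$, so that $c_\eps=1+2\eps$ and $\omega=1$. Define the \emph{margin}
\[
M_{ab}=\lambda_{ab}-(1-\eps)\rho_{ab}\quad\text{if $\{a,b\}$ is not bad},\qquad M_{ab}=0\quad\text{if it is bad}.
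\]
A bad pair has $\lambda_{ab}<(1-\eps)\rho_{ab}$, so $M_{ab}\ge\lambda_{ab}-(1-\eps)\rho_{ab}$ for every pair. Call a pair \emph{short} if $M_{ab}<0$, and call $-M_{ab}$ its \emph{deficit}. A short pair is neither exact nor bad. In particular,
\begin{equation}\label{eq:deficit}
-M_{ab}\le\Bigl(1-\eps-\frac1{1+2\eps}\Bigr)\rho_{ab}=\frac{\eps(1-2\eps)}{1+2\eps}\rho_{ab}\le\eps(1-\eps)^2\rho_{ab}.
\end{equation}

\begin{claim}\label{cl:triangle}
Let $a,b,z$ be distinct. Suppose that $\{a,b\}$ and $\{b,z\}$ are short, and let $m$ be the smaller of their deficits. Then $M_{az}\ge(1-\eps)m$. If in addition $b\to a$ or $b\to z$, then $M_{az}\ge m/(1-\eps)$.
\end{claim}
\begin{proof}
By symmetry, assume $L:=\rho_{ab}\ge\rho_{bz}$. Write $\rho_{bz}=L-s$ and $\rho_{az}=L-t$, where $s\ge0$. Then
\[
\lambda_{ab}\le(1-\eps)L-m,\qquad\lambda_{bz}\le(1-\eps)(L-s)-m .
\]
Apply Claim~\ref{cl:rules}(i) inside the triangle, once for each possible arrow:
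\begin{align*}
a\to b&\ \Longrightarrow\ \lambda_{az}\ge(1-\eps)L+\eps s,\\
b\to a&\ \Longrightarrow\ L\le\lambda_{bz}+\eps(L-t)&&\Longrightarrow\ t<0,\\
a\to z&\ \Longrightarrow\ L-t\le\lambda_{ab}+\eps(L-s)&&\Longrightarrow\ t\ge m+\eps s,\\
z\to a&\ \Longrightarrow\ L-t\le\lambda_{bz}+\eps L&&\Longrightarrow\ t\ge m+(1-\eps)s\ge m+\eps s,\\
b\to z&\ \Longrightarrow\ L-s\le\lambda_{ab}+\eps(L-t)&&\Longrightarrow\ s\ge m+\eps t.
\end{align*}
One of the first two arrows holds, so $\rho_{az}\ge(1-\eps)L$. If $\{a,z\}$ is exact, then \eqref{eq:deficit} gives
\[
M_{az}=\eps\rho_{az}\ge\eps(1-\eps)L\ge m/(1-\eps),
\]
which proves both statements.

Otherwise, the third or fourth arrow holds, so $t\ge m+\eps s>0$. This excludes $b\to a$. Thus $a\to b$, and
\[
M_{az}\ge\lambda_{az}-(1-\eps)(L-t)\ge\eps s+(1-\eps)t\ge(1-\eps)m .
\]
Under the additional hypothesis we must have $b\to z$. Then $\min\{s,t\}\ge m+\eps\min\{s,t\}$, and so $M_{az}\ge\min\{s,t\}\ge m/(1-\eps)$.
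\end{proof}

It remains to add up the margins. For $w\in[0,1]^N$, let $Q(w)=\sum_{\{a,b\}}w_aw_bM_{ab}$. Start from $w=(1,\dots,1)$, and repeat the following step while some short pair has two positive weights. Among such pairs, choose one of largest deficit $m$, and name it so that $a\to b$. Put $\tau=\min\{w_a,w_b/(1-\eps)\}$. Obtain $w'$ by lowering $w_a$ by $\tau$ and $w_b$ by $(1-\eps)\tau$. Then
\[
Q(w)-Q(w')=\tau\sum_{z\ne a,b}w_z\bigl(M_{az}+(1-\eps)M_{bz}\bigr)-m\,(w_aw_b-w_a'w_b').
\]
Every term of the sum is nonnegative. To see this, let $w_z>0$. If $M_{bz}=-m'<0$, then $m'\le m$, and Claim~\ref{cl:triangle} gives $M_{az}\ge(1-\eps)m'$. If $M_{az}=-m'<0$, then again $m'\le m$. The common endpoint is now $a$, and $a\to b$, so the second part of the claim gives $M_{bz}\ge m'/(1-\eps)$.

Also, $w_aw_b-w'_aw'_b\le2\tau$, and $m\le\frac32\rho_a$ by \eqref{eq:local} and \eqref{eq:deficit}. Therefore $Q(w)\ge Q(w')-3\tau\rho_a$. Each step makes a weight zero, so the process stops, and $Q\ge0$ when it does. For each $a$, the values of $\tau$ charged to $\rho_a$ sum to at most $1$. We conclude that
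\[
\sum_{\{a,b\}}M_{ab}\ge-3\sum_a\rho_a=-\frac{6\Sigma}{N-1}.
\]
Restoring the bad pairs costs at most $8\Sigma/(N-1)$. Hence $\sum_{\{a,b\}}\lambda_{ab}\ge(1-\eps)\Sigma-14\Sigma/(N-1)$. Since $1-\eps>1/2$, this implies \eqref{eq:goal}.\qed

\subsection{Proof of Theorem~\ref{thm:ub}}\label{sec:ub}

For a random variable $Y$, let $\MoM(Y)$ be the median of $T$ averages, each of $R$ independent copies of $Y$, where $T$ is odd. The following form of the median-of-means bound is standard.

\begin{lemma}\label{lem:mom}
There are $R=O(\eta^{-3})$ and $T=O(\log(1/\delta))$ with the following property. If $Y\ge0$ and $\E Y^{3/2}\le8L^{3/2}$, then $|\MoM(Y)-\E Y|$ has mean at most $\eta L$, and exceeds $\eta L$ with probability at most $\delta$.
\end{lemma}
\begin{proof}
Truncate $Y$ at $LR^{2/3}$. The part removed has mean $O(LR^{-1/3})$, and the part kept has second moment $O(L^2R^{1/3})$. So an average $\bar Y$ of $R$ copies satisfies $\E|\bar Y-\E Y|=O(LR^{-1/3})$, which is at most $\eta L/10$ for suitable $R$. At least half of the $T$ averages are as far from $\E Y$ as their median is. This bounds the mean deviation by $\eta L/5$. Together with Markov's and Hoeffding's inequalities, it also gives the tail bound.
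\end{proof}

\paragraph{The Sketch.}
Draw $n$ landmarks independently from $\mu$. Store the header once, and store $RT$ copies of the rest of the basic sketch, with the same landmarks and independent $(u,h)$. Output
\[
\Alg(x,y)=\frac{\MoM(A)}{(1+2\eta)g_p}.
\]
We may assume $c\le p$, because the size bound at $c=p$ is within a constant factor of the bound claimed for larger $c$. Set
\[
\alpha=\frac1{4\kappa}\le\frac{c-1}{4p},\qquad c_0=\frac c{1+\alpha},\qquad\eps=1-\frac1{c_0}=\frac{c-1-\alpha}c,\qquad\eta=\frac\alpha C,
\]
where $C$ is a large constant. Then $\eps^{-p}\le\frac43\theta^p$, $p\log(1/\eps)=O(\kappa)$, and $1/(1-\eps)\le p$. The stated size follows from \eqref{eq:size}, and $n=O(\kappa)$.

\paragraph{Non-Expansion.}
Fix $x,y$ and $Z$. We have $\MoM(A)\le\MoM(W)$. By Lemmas~\ref{lem:basic}(a) and~\ref{lem:mom}, the right side is at most $(1+2\eta)g_pD$, both in expectation and with probability $1-\delta$. This argument holds for every choice of $\eps$ and $\eta$.

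\paragraph{Bounded Contraction.}
Let $Y=\min\{A,\omega\rho\}$. Condition first on $x,y,Z$. Then $\E Y\le g_pD$ and $\MoM(Y)\le\MoM(A)$, so
\[
\min\{\Alg(x,y),D\}\ge\frac{\E Y-|\MoM(Y)-\E Y|}{(1+2\eta)g_p}.
\]
By Lemma~\ref{lem:mom} with $L=\omega D$, the deviation has mean at most $\eta\omega D$. By Lemma~\ref{lem:basic}(b) and \eqref{eq:holder},
\[
\E Y\ge\E[\min\{\lambda,\omega\rho\}]-\eta^3(1-\eps)\E\sigma-O(\eta)\,\omega D .
\]
Now average over $x,y,Z$, drawn from $\mu$. For each fixed $u$, Lemma~\ref{lem:main}(b) applies to the scaled points. We also have $\E\sigma\le2\E\rho$, $\E\rho=g_p\E D$, and $\omega\le2(1-\eps)$. Therefore
\[
\E[\min\{\Alg(x,y),D\}]\ge(1-O(\eta))(1-\eps)\E D=(1-O(\eta))\frac{1+\alpha}c\E D\ge\frac{\E D}c.\qed
\]

\subsection{Strong Sketch}

We prove the upper bound in Theorem~\ref{thm:strong}. Again assume $c\le p$. Use the sketch of Section~\ref{sec:ub} with the same $\alpha$ and $c_0$, but with
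\[
\eps=\frac{c_0-1}{\max\{c_0,2\}},\qquad\eta=\frac{\beta\alpha^3}C,\qquad\delta=\frac\beta2 .
\]
Then $c_\eps=c_0$ and $1/c_0\le1-\eps\le2/c_0$. Also $1/\eps=\max\{c,2(1+\alpha)\}/(c-1-\alpha)$. If $c<2(1+\alpha)$, then $\alpha\le1/p$. So $\eps^{-p}\le4\theta_*^p$ in either case, and \eqref{eq:size} gives the stated size. Non-expansion was proved above.

For one copy of the basic sketch, let $B$ be the event that $G$ fails, or $c_0\lambda<\rho$, or $\sigma>3\rho$. The last of these implies that $\hat y$ is strictly closer to $\hat x$ than every scaled landmark is. By exchangeability, that has probability at most $1/(n+1)$. With Lemmas~\ref{lem:main}(a) and~\ref{lem:basic}(b), we get $\Pr[B]=O(\eta)$. Outside $B$, the variable $Y=\min\{A,\rho/c_0\}$ is at least $(1-6\eta^3)\rho/c_0$.

By Markov's inequality, $\Pr[B\mid x,y,Z]=O(\eta/\beta)$ with probability at least $1-\beta/2$ over $x,y,Z$. For such $x,y,Z$, inequality \eqref{eq:holder} gives
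\[
\E[Y\mid x,y,Z]\ge\bigl(1-O((\eta/\beta)^{1/3})\bigr)g_pD/c_0 .
\]
Apply Lemma~\ref{lem:mom} with $L=D/c_0$. With conditional probability at least $1-\beta/2$,
\[
\Alg(x,y)\ge\bigl(1-O(\alpha C^{-1/3})\bigr)D/c_0\ge D/c.\qed
\]

\section{Lower Bounds for General Sketches}

When $\theta^p<100$, parts (a) and (b) of Theorem~\ref{thm:lb} assert only that a sketch needs at least one bit. This holds for the uniform distribution on two points. So assume $\theta^p\ge100$. In this section, $\alpha=1/\kappa\le1/2$.

\begin{lemma}\label{lem:hard}
There are $d,\Delta$ with $\log(d\Delta)=O(p^3\log\theta)$, a scale $\ell>0$, a distribution $\mu$ on $[\Delta]^d$, and a distribution $\mathcal E$ on pairs of points such that:
\begin{enumerate}
\item[(a)] every pair in the support of $\mathcal E$ is within distance $\ell$, and the support of $\mu$ has diameter at most $5p\ell$;
\item[(b)] independent $x,y\sim\mu$ satisfy $\|x-y\|_p\ge(1+3\alpha/4)c\ell$ with probability at least $1-\alpha/10$;
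\item[(c)] for all $s\ge1$, $\sk\colon[\Delta]^d\to\{0,1\}^s$ and $g\colon\{0,1\}^s\times\{0,1\}^s\to[0,1]$, the means of $g(\sk(x),\sk(y))$ under $\mathcal E$ and under $\mu\times\mu$ differ by at most $26\sqrt{s/\theta^p}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}(a) and (b) assuming Lemma~\ref{lem:hard}]
By averaging, Lemma~\ref{lem:hard}(c) also holds for random $(\sk,g)$. Given a faithful sketch, take $g=\min\{\Alg/(5p\ell),1\}$. Under $\mathcal E$, non-expansion bounds its mean by $1/(5p)$. Under $\mu\times\mu$, the diameter bound and bounded contraction show that its mean is at least
\[
\frac{\E\|x-y\|_p}{5pc\ell}\ge\frac{(1-\alpha/10)(1+3\alpha/4)}{5p}\ge\frac{1+\alpha/2}{5p}.
\]
Thus $26\sqrt{s/\theta^p}\ge\alpha/(10p)$, which is part (a). For part (b), let $g$ indicate the answer ``far''. The two means differ by at least $\frac14\cdot\frac{19}{20}-\frac1{32}>\frac15$.
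\end{proof}

\subsection{Proof of Lemma~\ref{lem:hard}}

\paragraph{Parameters.}
Let $\eps_1=1-\frac1{c(1+\alpha)}$. Since $\alpha\le(c-1)/p$, we have $1/\theta\le\eps_1\le(1+1/p)/\theta$. Let $q=2m-1$ be the largest odd integer not exceeding $\eps_1^{-p}$, and let $\eps=q^{-1/p}$. Then $\theta^p/9\le q\le\theta^p$ and
\[
\frac1{1-\eps}\ge c(1+\alpha),\qquad1-\eps\ge\frac1{2p},\qquad\frac\eps{1-\eps}\le\frac{6p}\theta\le6p^2\alpha .
\]
Set $J=\lceil120p^2\rceil$, $b=(q+1)^{J+1}$, and $d=\lceil100b^2/\alpha\rceil$.

\paragraph{The Graph.}
Let $N\ge4^m$ be large. Draw independent uniform permutations $\pi_1,\dots,\pi_m$ of $[N]$, and join each $v$ to each $\pi_j(v)$. Every vertex has at most $q+1$ neighbors, so a ball of radius $J$ has at most $b$ vertices. Also draw a uniform coloring $\chi\colon[N]\to[d]$.

Call $(v,v')$ \emph{typical} if the two balls of radius $J$ are disjoint, their spheres of each radius $1\le j\le J$ have the full size $(q+1)q^{j-1}$, and $\chi$ is injective on the union of the balls. For uniform $v,v'$, expose the balls by breadth-first search. There are at most $2b$ steps, and each one meets an earlier vertex with probability at most $2b/(N-2b)$. A color repeats with probability at most $2b^2/d\le\alpha/50$. By Markov's inequality, for large $N$, with probability at least $3/4$ all but an $\alpha/10$ fraction of the pairs are typical.

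Next, fix $s\le m$, a map $\sk\colon[N]\to\{0,1\}^s$, and a Boolean $g$. The sum $\sum_{j,v}g(\sk(v),\sk(\pi_j(v)))$ has mean $mN\cdot\E_{v,v'}[g(\sk(v),\sk(v'))]$. Exchanging two values of one permutation changes the sum by at most $2$. So the martingale that exposes the $mN$ values one at a time has increments bounded by $2$. By Azuma's inequality, the sum deviates from its mean by more than $6mN\sqrt{s/m}$ with probability at most $2e^{-4.5sN}$. There are at most $2^{sN}2^{4^s}\le2^{2sN}$ choices of $(\sk,g)$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:pseudo}
\Bigl|\E_{v,j}\bigl[g(\sk(v),\sk(\pi_j(v)))\bigr]-\E_{v,v'}\bigl[g(\sk(v),\sk(v'))\bigr]\Bigr|\le6\sqrt{s/m}\le26\sqrt{s/\theta^p}
\end{equation}
holds for all $s$, $\sk$ and $g$ at once. (The bound is trivial for $s>m$.) By convexity, it extends to $[0,1]$-valued $g$. Fix a graph and a coloring with both properties.

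\paragraph{The Embedding.}
Let $f(j)=\max\{\eps^j-\eps^J,0\}$, with $f(\infty)=0$. Define $\phi\colon[N]\to[0,1]^d$ by
\[
\phi(v)_i=\max_{w:\,\chi(w)=i}f(\dist(v,w)),
\]
where an empty maximum is $0$. Consider an edge $vv'$. At most $q^j$ vertices are at distance $j$ from $v$ and $j+1$ from $v'$, since a shortest path from $v$ to such a vertex does not begin with $v'$ and does not backtrack. Using $q\eps^p=1$,
\[
\|\phi(v)-\phi(v')\|_p^p\le\sum_w|f(\dist(v,w))-f(\dist(v',w))|^p\le2\sum_{j<J}q^j\bigl(\eps^j(1-\eps)\bigr)^p=2J(1-\eps)^p .
\]
For a typical pair, convexity of $t\mapsto t^p$ gives
\[
\|\phi(v)-\phi(v')\|_p^p\ge2\sum_{j<J}q^jf(j)^p=2\sum_{k=1}^J(1-\eps^k)^p\ge2J\Bigl(1-\frac\eps{(1-\eps)J}\Bigr)^p\ge2J(1-\alpha/20)^p .
\]
Finally, every $v$ has $\|\phi(v)\|_p^p\le\sum_{j<J}2q^j\eps^{jp}=2J$.

Let $\Lambda=\lceil100pd/\alpha\rceil$ and $\Delta=\Lambda+1$. Put $\psi(v)=\lfloor\Lambda\phi(v)\rfloor+1$, coordinate by coordinate. Let $\mu$ be the law of $\psi(v)$, and let $\mathcal E$ be the law of $(\psi(v),\psi(\pi_j(v)))$, for uniform $v$ and $j$. Write $\ell_0=\Lambda(2J)^{1/p}(1-\eps)\ge\Lambda/(2p)$. Rounding changes each distance by at most $d\le\alpha\ell_0/50$. Take $\ell=(1+\alpha/50)\ell_0$.

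Edges now have length at most $\ell$, and the diameter is at most $4p\ell_0+d\le5p\ell$. Typical pairs are at distance at least
\[
\bigl(c(1+\alpha)(1-\alpha/20)-\alpha/50\bigr)\ell_0\ge(1+3\alpha/4)c\ell .
\]
This proves (a) and (b). Part (c) is \eqref{eq:pseudo} applied to $\sk\circ\psi$. Lastly, $\log(d\Delta)=O(J\log q+\log(p\kappa))=O(p^3\log\theta)$.\qed

\subsection{Lower Bound for Strong Sketches}

We prove the lower bound in Theorem~\ref{thm:strong}. We may assume that $\theta_*^p/p$ exceeds a large constant.

For $c\ge2$, use Lemma~\ref{lem:hard}, with $g$ the indicator of $\Alg>\ell$. Its mean is at most $\beta$ under $\mathcal E$ and at least $19/20-\beta$ under $\mu\times\mu$. So $s=\Omega(\theta^p)=\Omega(\theta_*^p)$.

For $c<2$, we reduce from the Index problem~\cite{KNR99}. Here $\theta_*=2/(c-1)>2$. Choose a multiple $t$ of $1/\lceil p\rceil$ with
\[
(1-1/p)^2\theta_*\le t\le(1-1/p)\theta_*,
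\]
and let $d=\lfloor t^p/p\rfloor=\Omega(\theta_*^p/p)$. Let $\mu$ be the equal mixture of the uniform distribution on the points $x^{(i)}=(t+1)e_i$, $i\in[d]$, and the uniform distribution on $\{-1,1\}^d$. Scaling by $\lceil p\rceil$ and translating places these points in $[\Delta]^d$ with $\Delta=O(p\theta_*)$. For $y\in\{-1,1\}^d$,
\[
\|x^{(i)}-y\|_p^p=\begin{cases}t^p+d-1&\text{if }y_i=1,\\(t+2)^p+d-1&\text{if }y_i=-1.\end{cases}
\]
We have $1+2/t>c+(c-1)/p$. By convexity,
\[
(1+2/t)^p>c^p+c^{p-1}(c-1)\ge c^p+(c^p-1)/p .
\]
Since $d-1\le t^p/p$, the second distance is more than $c$ times the first.

Guess that $y_i=-1$ exactly when $\Alg(x^{(i)},y)$ exceeds the first distance. Pairs of the form $(x^{(i)},y)$ have mass $1/4$ under $\mu\times\mu$. So, for uniform $i$ and $y$, the guess is wrong with probability at most $\beta+4\beta\le1/20$. It depends on $y$ only through $\sk(y)$. Fano's inequality gives $s\ge(1-H(1/20))d=\Omega(\theta_*^p/p)$, where $H$ is the binary entropy.\qed

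\subsection{Dependence on \texorpdfstring{$\Delta$}{Delta}}

We prove the last statement of Theorem~\ref{thm:lb}. Let $L=\lfloor\log_2\Delta\rfloor$, and give the point $2^j$ mass proportional to $2^{-j}$ for $0\le j\le L$. For independent samples, $D=|x-y|$ satisfies $\E D\ge L/8$ and $\Pr[D\ge t]\le4/t$. Hence $\E[D\,\one\{t\le D<2t\}]\le8$ for every $t>0$. For all $A\ge0$,
\[
\min\{A,D\}\le\frac{A+D}{4c}+D\cdot\one\Bigl\{\frac A{4c}\le D\le4cA\Bigr\}.
\]
Take $A=\Alg(x,y)$ for a faithful sketch. The left side has mean at least $\E D/c$, and $\E A\le\E D$. So the last term has mean at least $\E D/(2c)\ge L/(16c)$. On the other hand, once $(\sk,\Alg)$ is fixed, $A$ takes at most $4^s$ values, and each value contributes $O(\log(2c))$ to that mean. Therefore $4^s=\Omega(L/(c\log(2c)))$.\qed

\end{document}
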